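\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{maintheorem}{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\bW}{\mathbf{W}}
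\newcommand{\con}{{\mathcal{C}^0}}
\newcommand{\sgn}{\mathrm{sgn}}
\DeclareMathOperator{\F}{F}
\DeclareMathOperator{\Z}{Z}
\DeclareMathOperator{\Conf}{Conf}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\cost}{cost}

\title{Optimal stable ranges for the space of hypersurfaces\\ with marked points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\cL$ be an ample line bundle on a smooth projective variety of dimension $n\ge2$, and let $\delta$ be the least degree of a curve on it. We show that the space of non-singular sections of $\cL^d$ with $r$ marked zeros has the homology of its continuous analog in degrees below $(n-\frac12)\delta d-O(1)$ integrally, and below $n\delta d-O(1)$ rationally, uniformly in $r$. The range obtained by Aumonier and Das is less than $\frac12\delta d-r$. Both new slopes are optimal in every dimension: for projective spaces, among other varieties, and infinitely many $d$, we find the exact degree in which the comparison first fails.
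\end{abstract}

\tableofcontents

\section{Introduction}

Let $X$ be a connected smooth complex projective variety of dimension $n\ge2$. For a line bundle $L$ on $X$, write $U(L)$ for the space of its non-singular holomorphic sections, and write $\F^r(X)$ for the space of $r$-tuples of distinct points. This paper is about the space
\[
\Z^r(L)=\{(f,x_1,\dots,x_r)\in U(L)\times\F^r(X)\mid f(x_1)=\dots=f(x_r)=0\}.
\]
Fix an ample line bundle $\cL$ and put
\[
\delta=\min\{\cL\cdot C\mid C\subset X\text{ a curve}\}.
\]
Aumonier and Das \cite{AD} proved that the rational cohomology of $\Z^r(\cL^d)$ stabilizes, as $d$ grows, to the cohomology of an explicit commutative differential graded algebra $A_r(X,c_1(\cL))$. For $r=0$ this is the free graded commutative algebra on $H^*(X;\QQ)[-1]$, see \cite{Au}. Our first result concerns the speed of this stabilization.

\begin{maintheorem}\label{thm:stability}
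There is a constant $\theta$, depending only on $(X,\cL)$, such that for all $d\ge1$ and all $r\ge0$,
\[
H^i(\Z^r(\cL^d);\QQ)\cong H^i(A_r(X,c_1(\cL)))\qquad\text{for } i<n\delta d-\theta,
\]
compatibly with cup products and with the action of $\fS_r$.
\end{maintheorem}

The range in \cite{AD} is $i<\frac{d'-3}{2}-r$ when $\cL^d$ is $d'$-jet ample. Restricting to a curve shows that $d'\le\delta d$. So Theorem~\ref{thm:stability} multiplies the slope by at least $2n$, and it removes the dependence on $r$. Stability without marked points is due to Tommasi \cite{Tom} for $\PP^n$, and to Aumonier \cite{Au} and Das--Howe \cite{DH} in general. The case of one marked point in $\PP^n$ is due to I.~Banerjee \cite{Ba1}. On $\PP^n$, the ranges of \cite{Tom,Au,Ba1} all have slope $\frac12$.

The closest work beyond that slope is \cite{Ba2}. There Banerjee shows that Cayley--Bacharach sets of moderate size lie on curves of low degree, and deduces error terms for the class of $U(\cL^d)$ in the Grothendieck ring. He also remarks, without including a proof, that Tommasi's range can be extended to $nd/2$. In that case Theorem~\ref{thm:stability} gives $nd-\theta$.

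As in \cite{AD}, stability comes from a comparison with continuous sections of the jet bundle, which is an extension $0\to\Omega^1_X\otimes L\to J^1(L)\to L\to0$. Let $U_\con(L)$ be the space of nowhere vanishing continuous sections of $J^1(L)$, and let
\[
\Z^r_\con(L)=\{(s,x_1,\dots,x_r)\in U_\con(L)\times\F^r(X)\mid s(x_i)\in\Omega^1_X\otimes L\text{ for all }i\}.
\]
Taking first jets gives an embedding $j^1\colon\Z^r(L)\to\Z^r_\con(L)$.

\begin{maintheorem}\label{thm:comparison}
There is a constant $\theta$, depending only on $(X,\cL)$, such that for all $d\ge1$ and all $r\ge0$ the map $j^1\colon\Z^r(\cL^d)\to\Z^r_\con(\cL^d)$ induces an isomorphism
\begin{enumerate}
\item on $H_i(-;\ZZ)$ for $i<(n-\frac12)\delta d-\theta$;
\item on $H_i(-;\QQ)$ for $i<n\delta d-\theta$.
\end{enumerate}
\end{maintheorem}

By \cite[Section~4]{AD}, and \cite{Au} for $r=0$, the ring $H^*(\Z^r_\con(\cL^d);\QQ)$ is equivariantly isomorphic to $H^*(A_r(X,c_1(\cL)))$ once $d$ exceeds a bound independent of $r$. Thus Theorem~\ref{thm:stability} follows from Theorem~\ref{thm:comparison}.

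The proofs in \cite{Tom,Au,AD} stop when some set of about $\delta d/2$ singular points may impose dependent conditions. We continue past this point and estimate what the dependent sets contribute. A dependence forces many points onto one curve. Each singular point confined to a curve raises the homological degree by $2n-1$, which accounts for the slope $(2n-1)\delta/2$. Rationally, the sign representation raises it by one more. Each marked point confined to a curve raises the degree by $2n-2$ and imposes only one condition there, so marked points do not lower either slope.

\subsection{Optimality}

The next theorem locates the first failure of the comparison.

\begin{maintheorem}\label{thm:sharp}
Suppose that all curves of degree $\delta$ on $X$ are smooth of the same genus $g$, and let $\phi$ be the dimension of their Chow variety. Fix $r$, and let $d$ be sufficiently large with $\delta d$ even.
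\begin{enumerate}
\item Suppose that $n\ge3$, or that $(X,\cL)=(\PP^2,\cO(1))$ and $4\mid d$. Then the first non-zero group $H_i(\Z^r_\con(\cL^d),\Z^r(\cL^d);\ZZ)$ occurs in degree
\[
i_0=(n-\tfrac12)\delta d+2n-2-2\phi-(2n-3)g.
\]
\item Suppose that $g=0$, and that either $r=2$, or $r\ge2$ and $n\ge3$. Then the first non-zero group $H_i(\Z^r_\con(\cL^d),\Z^r(\cL^d);\QQ)$ occurs in degree
\[
i_1=n\delta d+4n-6-2\phi.
\]
\end{enumerate}
\end{maintheorem}

\begin{example}
The hypothesis on curves holds, with $g=0$, whenever $\cL$ is very ample and $X$ contains a line. For $X=\PP^n$ we have $\phi=2n-2$, so $i_0=(n-\frac12)d-2n+2$ and $i_1=nd-2$. Hence both ranges in Theorem~\ref{thm:comparison} are optimal up to the additive constant, in every dimension $n\ge2$.
\end{example}

\begin{remark}
We do not prove optimality for every pair $(X,\cL)$, and we do not determine the optimal rational slope for $r\le1$. For $\PP^n$ and $r=0$, the results of \cite{Ba2} suggest that it exceeds $n$. We also do not compute $\theta$, so the explicit range of \cite{AD} remains of use for small $d$. The assumption $n\ge2$ is needed for uniformity in $r$, since on a curve $\Z^r(\cL^d)$ is empty for $r>\delta d$.
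\end{remark}

\subsection{Outline}

Section~\ref{sec:interpolation} describes the configurations that impose dependent conditions. In Section~\ref{sec:comparison} we build a relative Vassiliev spectral sequence and prove the integral part of Theorem~\ref{thm:comparison}. The rational part is proved in Section~\ref{sec:rational}, and Theorem~\ref{thm:sharp} in Section~\ref{sec:sharp}. These sections assume that $r$ is at most a fixed multiple of $d$. The reduction to that case is deferred to Section~\ref{sec:many}.

\section{Configurations and interpolation}\label{sec:interpolation}

Curves in $X$ are closed, reduced and irreducible, and $\deg C=\cL\cdot C$. We write $x_+=\max(x,0)$, and $\Conf_k$ for unordered configuration spaces.

A \emph{pair} $(P,S)$ consists of two finite subsets of $X$, thought of as marked points and singular points. It defines a subscheme $\Theta$, with ideal $\mathfrak m_x^2$ at $x\in S$ and $\mathfrak m_x$ at $x\in P\setminus S$. Its \emph{defect} $e_t(P,S)=e_t(\Theta)$ is the dimension of the cokernel of $H^0(X,\cL^t)\to H^0(\Theta,\cL^t)$. For a curve $C$ we put
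\[
j_C=|S\cap C|,\qquad a_C=|(P\setminus S)\cap C|,\qquad D_C=d\deg C.
\]
We drop the subscript when $C$ is understood, and we write $e=e_d$.

\subsection{Points on one curve}

Fix $b$. Curves of degree at most $b$ have finitely many Hilbert polynomials. So some constant $c_1$ bounds their arithmetic genera, their numbers of singular points, and the number of points in which two of them meet. By generic flatness and Serre's theorems we may also assume that for $t\ge c_1$ the bundle $\cL^t$ is very ample, $I_C\otimes\cL^t$ is globally generated, and $\cL^t$ and $I_C^2\otimes\cL^t$ have no higher cohomology.

If $P\cup S\subset C$ then $I_C^2\subset I_\Theta$, and there is an exact sequence
\begin{equation}\label{eq:MN}
0\to\cN\to I_\Theta/I_C^2\to\cM\to0,\qquad \cN=(I_\Theta\cap I_C)/I_C^2,\quad \cM=I_\Theta\cO_C,
\end{equation}
whose outer terms are $\cO_C$-modules.

\begin{lemma}\label{lem:curve}
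There is $c_0\ge c_1$ such that the following hold whenever $t\ge2c_0$, $\deg C\le b$ and $P\cup S\subset C$.
\begin{enumerate}
\item We have $e_t(P,S)=h^1(\cM\otimes\cL^t)+h^1(\cN\otimes\cL^t)$. The two summands are at most $(2j+a-t\deg C+c_0)_+$ and $(n-1)(j-t\deg C+c_0)_+$ respectively.
\item A section of $\cL^t$ that vanishes on $\Theta$ vanishes on $C$ if $2j+a>t\deg C$. It is singular along $C$ if $j>t\deg C+c_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $J\subset\cO_C$ be an ideal of colength $\lambda$. By duality, $h^1(J\otimes\cL^t)=0$ if $t\deg C-\lambda>2p_a(C)-2$. Raising the colength by one raises $h^1$ by at most one. So for large $t$,
\[
h^1(J\otimes\cL^t)\le(\lambda-t\deg C+2p_a(C)-1)_+.
\]
The colength of $\cM$ is at most $2j+a+nc_1$, which gives the first bound. Choose $n-1$ sections of $I_C\otimes\cL^{c_1}$ that generate $I_C/I_C^2$ at the generic point of $C$. They define a map $(I_S\cO_C\otimes\cL^{-c_1})^{\oplus(n-1)}\to\cN$ whose cokernel has finite support. This gives the second bound.

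If $2j+a>t\deg C$, then $H^0(\cM\otimes\cL^t)=0$, as one sees by counting zeros on the normalization. Otherwise $j\le\frac12t\deg C$, and $H^1(\cN\otimes\cL^t)=0$ by the second bound. In both cases the connecting map of \eqref{eq:MN} vanishes. Since $e_t(P,S)=h^1(I_\Theta/I_C^2\otimes\cL^t)$, we obtain (1) and the first half of (2).

Finally, fix an embedding of $\Omega_X^1$ as a subbundle of a sum of copies of some $\cL^{c_2}$. If $f$ vanishes on $C$, then $df|_C$ is a section of $\Omega^1_X\otimes\cL^t|_C$. It is zero if it has more than $(t+c_2)\deg C$ zeros.
\end{proof}

\subsection{Arbitrary configurations}

That dependent points lie on curves of low degree is the theme of \cite{Ba2}. We need a version for double points that bounds the defect, and we prove it directly.

\begin{proposition}\label{prop:interpolation}
For each positive integer $K$ there are constants $b\ge K$ and $c$ with the following property. Let $d$ be large and let $|P\cup S|\le Kd$. Call a curve \emph{heavy} for $(P,S)$ if it has degree at most $b$ and $2j+a\ge D-c$. Then:
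\begin{enumerate}
\item the number of heavy curves is $O(1)$;
\item $e(P,S)$ does not change if we discard all points that lie on no heavy curve;
\item $e(P,S)\le\sum_{C\text{ heavy}}\big[(2j_C+a_C-D_C)_++(n-1)(j_C-D_C)_+\big]+O(1)$.
\end{enumerate}
The implied constants depend only on $X$, $\cL$ and $K$.
\end{proposition}

\begin{proof}
Embed $X$ in projective space by a very ample power $A=\cL^{m_0}$. Put
\[
h=18m_0K,\qquad \rho=\binom{h+2}{2},\qquad b=\max(K,h^nA^n),\qquad\eta=\frac1{9bm_0},
\]
and take $c_1$ and $c_0$ as above. Call a curve of degree at most $b$ \emph{rich} if it contains at least $\eta d$ points of $\Lambda=P\cup S$. Any $\nu$ rich curves contain at least $\nu\eta d-\binom\nu2c_1$ points. So for large $d$ there are fewer than $\nu_0=\lfloor K/\eta\rfloor+1$ rich curves. Put $c=c_0+2\nu_0c_1b$. Heavy curves are rich for large $d$, which proves (1).

Let $x\in\Lambda$ lie on no rich curve. We construct $\psi\in H^0(\cL^t)$, with $t\le d/3$, that vanishes on $\Lambda\setminus\{x\}$ but not at $x$. Start with $\Lambda'=\Lambda$. If $\Lambda'$ imposes at least $\rho$ conditions on forms of degree $h$, choose $\rho$ independent points of $\Lambda'$, one of which is $x$. Choose a form of degree $h$ that vanishes at the other $\rho-1$ points but not at $x$, remove those points from $\Lambda'$, and repeat. The product of the chosen forms is a section of a power of $\cL$ with exponent at most $m_0hKd/(\rho-1)\le d/9$.

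When the process stops, let $\Sigma\subset X$ be the common zero set of the forms of degree $h$ through $\Lambda'$. It imposes fewer than $\rho$ conditions on such forms. A surface imposes at least $\rho$, because it has a finite linear projection onto $\PP^2$. So $\dim\Sigma\le1$. By the refined B\'ezout theorem \cite[Section~12.3]{Fu}, the degrees of the components of $\Sigma$ add up to at most $b$. For each component that misses $x$, multiply by a section of $\cL^{c_1}$ that vanishes on it but not at $x$. Each component through $x$ contains fewer than $\eta d$ points of $\Lambda$. For each of these points other than $x$, multiply by a linear form that vanishes there but not at $x$. The result is $\psi$, with $t\le d/9+bc_1+bm_0\eta d\le d/3$.

The sections in $\psi^2\cdot H^0(\cL^{d-2t})$ realize every first jet at $x$ and vanish on the rest of $\Theta$. Hence we may discard all points outside the rich curves without changing the defect.

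List the rich curves as $C_1,C_2,\dots$, with the heavy ones first. Let $\Theta_i$ be the part of $\Theta$ supported on $C_i$ and on no earlier curve. By multiplying squares of sections of the sheaves $I_{C_{i'}}\otimes\cL^{c_1}$, we find a section of $\cL^{2(i-1)c_1}$ that vanishes on $\Theta_1\cup\dots\cup\Theta_{i-1}$ and at no point of $\Theta_i$. Therefore
\[
e_d(\Theta_1\cup\dots\cup\Theta_{i-1})\le e_d(\Theta_1\cup\dots\cup\Theta_i)\le e_d(\Theta_1\cup\dots\cup\Theta_{i-1})+e_{d-2(i-1)c_1}(\Theta_i).
\]
By Lemma~\ref{lem:curve} and the choice of $c$, the last term is zero if $C_i$ is not heavy. This proves (2). Applying the same lemma to the heavy curves proves (3).
\end{proof}

In the other direction, $h^0(C,\cL^d)\le D_C+1$ for every curve. So
\begin{equation}\label{eq:independent}
e(P,S)=0\quad\Longrightarrow\quad 2j_C+a_C\le D_C+1\ \text{ for every curve }C.
\end{equation}

\section{Comparison isomorphism}\label{sec:comparison}

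From now on we write
\[
L=\cL^d,\qquad\Delta=\delta d,\qquad N=(n+1)\Delta .
\]
Until Section~\ref{sec:many} we assume that $d$ is large and that $r\le4N$. The symbol $O(1)$ denotes a quantity bounded in terms of $(X,\cL)$ alone.

We use Vassiliev's resolution \cite{Va}, with Mostovoy's truncation and his use of the Stone--Weierstrass theorem \cite{Mo1,Mo2}, as Aumonier does in \cite{Au}. Controlling the dependent configurations by their codimension is close in spirit to Tosteson's work on strata of differentials \cite{Tos}.

\subsection{Finite dimensional approximations}

Let $E=J^1(L)$, and regard $V=H^0(X,L)$ as a space of sections of $E$ by means of $j^1$. For a complex vector space $W$ of continuous sections of $E$, let $W(P,S)$ consist of the $s\in W$ that vanish on $S$ and whose image in $L$ vanishes on $P$. Put
\[
\bW=\{(s,P)\in W\times\F^r(X)\mid s\in W(P,\emptyset)\},
\]
and let $Z_W\subset\bW$ be the open set where $s$ has no zero. Thus $Z_V=\Z^r(L)$.

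\begin{lemma}\label{lem:approximation}
There are finite dimensional spaces $V\subsetneq W_1\subset W_2\subset\cdots$ of smooth semialgebraic sections, each of which surjects onto $\bigoplus_{x\in\Lambda}E_x$ whenever $|\Lambda|\le5N$, such that $\varinjlim H_*(Z_{W_m})=H_*(\Z^r_\con(L))$.
\end{lemma}

\begin{proof}
Let $A$ be very ample, and let $z_0,z_1,\dots$ be a basis of its sections. Consider the span of the sections $s\bar\psi/(\sum|z_i|^2)^m$, for $s\in H^0(E\otimes A^m)$ and $\psi\in H^0(A^m)$. These spans contain $V$, increase with $m$, and have the required surjectivity for large $m$. Their union is dense, by the Stone--Weierstrass theorem. We take the $W_m$ to be a tail of this sequence.

Given a compact family $(s_y,P_y)$ in $\Z^r_\con(L)$, use a partition of unity to approximate $s_y$ uniformly by a family in some $W_m$. Correct the approximation so that it lies in $W_m(P_y,\emptyset)$, using a right inverse of $W_1\to\bigoplus_{x\in P_y}L_x$ that is continuous in $y$. If the approximation is close enough, the linear homotopy to the new family stays in $\Z^r_\con(L)$. On members that already lie in $Z_{W_m}$, it stays in $Z_{W_m}$. This gives surjectivity and injectivity in homology.
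\end{proof}

Fix $W=W_1$. Then $\bW$ is an oriented manifold of real dimension $2w$, where $w=\dim W+r(n-1)$. Let $Q=W/V$, with unit sphere $\Sph(Q)$. For a space $T$ with a map $q\colon T\to Q$, put
\[
\widehat T=\{(y,t,v)\in T\times[0,\infty)\times\Sph(Q)\mid q(y)=tv\}.
\]
For us $q$ is always induced by $s\mapsto s\bmod V$, so each point with $s\in V$ is replaced by a sphere.

At a point $(f,P)$ of $Z_V$ the derivatives $df(x_i)$ are non-zero. Hence the projection $Z_W\to W$ is a submersion there, and so is $q$. Thus $\widehat Z_W$ is the real oriented blow-up of $Z_W$ along the closed submanifold $Z_V$. Excision and Lefschetz duality give
\begin{equation}\label{eq:duality}
H_i(Z_W,Z_V)\cong H_c^{2w-i}(\widehat Z_W).
\end{equation}
If $e(P,S)=0$, then $W(P,S)\to Q$ is onto, so $\widehat{W(P,S)}\cong V(P,S)\times[0,\infty)\times\Sph(Q)$. Therefore
\begin{equation}\label{eq:acyclic}
e(P,S)=0\quad\Longrightarrow\quad H_c^*\big(\widehat{W(P,S)}\big)=0 .
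\end{equation}

\subsection{A relative Vassiliev spectral sequence}

\begin{lemma}\label{lem:resolution}
Let $Y$ be a locally compact semialgebraic set, and let $T\subset Y\times X$ be closed and semialgebraic, with fibers $T_y$. Put $Y^\circ=\{y\mid T_y=\emptyset\}$ and $Y_k=\{(y,S)\mid S\in\Conf_k(T_y)\}$. There is a spectral sequence with
\[
E_1^{k,l}=H_c^l(Y_k;\sgn),\qquad0\le k<N,
\]
whose abutment is $H_c^{k+l}(Y^\circ)$ in total degrees greater than $\dim_\RR Y_N+N$. Here $\sgn$ is the sign local system.
\end{lemma}

\begin{proof}
Embed $X$ semialgebraically in an affine hyperplane of some $\RR^M$, so that any $2N$ distinct points are linearly independent. Let $R_k\subset Y\times\RR^M$ be the closed set of those $(y,v)$ for which $v$ is a non-negative combination of at most $k$ points of $T_y$. Then $R_k\setminus R_{k-1}$ is a bundle over $Y_k$ with fiber $(0,\infty)^k$ and orientation system $\sgn$. We take the spectral sequence of the filtered space $R=R_{N-1}$.

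The part of $R$ over $Y^\circ$ is an open copy of $Y^\circ$. Let $R'$ be its complement. If $0<|T_y|<N$, the fiber over $y$ is a closed orthant, which has no compactly supported cohomology. The remaining part of $R'$ has dimension at most $\dim_\RR Y_N+N-1$. By stratifying $Y$ we see that $H_c^*(R')$ vanishes above this degree, and the lemma follows.
\end{proof}

Let $\bW_k$ be the space of triples $(s,P,S)$ with $P\in\F^r(X)$, $S\in\Conf_k(X)$ and $s\in W(P,S)$. Let $\Xi\subset V$ be a Zariski closed set of singular sections, to be chosen below. Write $\widehat\Xi_k\subset\widehat\bW_k$ for the closed subset where $s\in\Xi$, and put $Y_k=\widehat\bW_k\setminus\widehat\Xi_k$.

\begin{definition}
The \emph{cost} of a semialgebraic set $T$ over $\Conf_k(X)$ is $\cost(T)=2w-k-\dim_\RR T$. If $T$ is locally compact, we say that it \emph{contributes in degree $i$} if $H_c^{2w-k-i}(T;\sgn)\ne0$.
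\end{definition}

We will use three facts repeatedly.
\begin{itemize}
\item[(F1)] A set contributes only in degrees greater than or equal to its cost.
\item[(F2)] Let $T$ have a finite filtration by closed subsets. If no stratum contributes below degree $i$, then neither does $T$. Suppose in addition that some stratum contributes in degree $i$, and that the strata which do not contribute in degree $i$ do not contribute in degree $i+1$. Then $T$ contributes in degree $i$.
\item[(F3)] Over a locally closed set of pairs of defect zero, the connecting map identifies the contribution of $\widehat\Xi_k$ in degree $i+1$ with the contribution of $Y_k$ in degree $i$.
\end{itemize}
The first is the bound on cohomological dimension, the second follows from long exact sequences, and the third follows from \eqref{eq:acyclic}.

Costs are computed as follows. Put $u=|P\cap S|$. Then $W(P,S)$ has codimension $\ell=(n+1)k+r-u$ in $W$. Consider a family of pairs, possibly with auxiliary data, of complex dimension $n(k+r-u)-\gamma$. The points of $\widehat\bW_k$ over it with $s\notin V$ have cost at least
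\begin{equation}\label{eq:costW}
k+2(n-1)u+2\gamma .
\end{equation}
If instead $s$ ranges, for each member of the family, over a subspace of $V(P,S)$ of dimension $\dim V-\ell+\epsilon$, the cost is at least
\begin{equation}\label{eq:costV}
k+2(n-1)u+2\gamma-2\epsilon+1 ,
\end{equation}
with equality if the pair determines the auxiliary data. For the whole of $V(P,S)$ we have $\epsilon=e(P,S)$.

\begin{proposition}\label{prop:ss}
With coefficients in $\ZZ$ or in a field, there is a spectral sequence with
\[
E^1_{k,i}=H_c^{2w-k-i}(Y_k;\sgn),\qquad0\le k<N,
\]
whose differentials increase $k$ and lower $i$ by one. In degrees $i<\min(\cost(Y_N),N-1)$ it converges to $H_i(\Z^r_\con(L),\Z^r(L))$.
\end{proposition}

\begin{proof}
Apply Lemma~\ref{lem:resolution} to $Y_0$, taking for $T_y$ the zero set of $s$. Then $Y^\circ=\widehat Z_W$, so by \eqref{eq:duality} the abutment is $H_i(Z_W,Z_V)$ for $i<\cost(Y_N)$.

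Now repeat the construction with $W\subset W_m$ in place of $V\subset W$, and with $\Xi$ empty. The map to $W_m/W$ is a submersion, and $W_m(P,S)\to W_m/W$ is onto for every pair with $k\le N$. So the first page vanishes, and the set $Y_N$ has cost at least $N$. Hence $H_i(Z_{W_m},Z_W)=0$ for $i<N$, and Lemma~\ref{lem:approximation} completes the proof.
\end{proof}

\subsection{Dimension estimates}

Put $\beta=6(n+1)\delta$, and apply Proposition~\ref{prop:interpolation} with $K=4\beta$. For $k\le N$ we have $2k+r\le\beta d$. So for large $d$ the heavy curves of a pair have total degree at most $\beta$.

For a point of $\widehat\bW_k$ and a curve $C$, define $o_C\in\{0,1,2\}$ as follows. If $s\notin V$, or if $s=j^1f$ and $f|_C\ne0$, then $o_C=0$. If $s=j^1f$ with $f$ singular along $C$, then $o_C=2$. Otherwise $o_C=1$, and in that case $j_C\le D_C+c_0$ by Lemma~\ref{lem:curve}.

\begin{proposition}\label{prop:cost}
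Fix $k\le N$, an integer $u$, and a list of quadruples $(D,j,a,o)$ with $\sum D\le3\beta d$. Consider the points of $\widehat\bW_k$ with $|P\cap S|=u$ for which there exist distinct curves having these invariants and including all heavy curves of $(P,S)$. This set has cost at least
\[
\Big(k-\sum j\Big)+2(n-1)u+\sum\kappa-O(1),\qquad
\kappa=\begin{cases}(2n-1)j+(2n-2)a&\text{if }o=0,\\2D+(2n-5)j+(2n-4)a&\text{if }o=1,\\2nD-3j+(2n-4)a&\text{if }o=2.\end{cases}
\]
If the set is non-empty, then $k-\sum j\ge-O(1)$.
\end{proposition}

\begin{proof}
The listed curves move in a bounded family and meet in $O(1)$ points. This proves the last claim. It also lets us take $\gamma=(n-1)\sum(j+a)-O(1)$, with the curves as auxiliary data. Now \eqref{eq:costW} settles the case $s\notin V$.

Suppose that $s=j^1f$. On each listed curve with $o=1$, add $(D-2j-a)_+$ general points to $P$. On each listed curve with $o=2$, add $(D-j)_+$ general points to $S$. The new pair $(P',S')$ has at most $Kd$ points, and every $f$ under consideration lies in $V(P',S')$.

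We bound $e(P',S')$ by Proposition~\ref{prop:interpolation}(3). A listed curve with $o=0$ has $2j+a\le D$. A curve of degree at most $b$ outside the list was not heavy, and it has gained $O(1)$ points. So curves of these two kinds contribute $O(1)$. Subtracting the length added to $\Theta$, we find that we may take
\[
\epsilon\le\sum_{o=1}(2j+a-D)+\sum_{o=2}\big((n+1)j+a-nD\big)+O(1).
\]
Substituting in \eqref{eq:costV} gives the result.
\end{proof}

The following inequalities are immediate from the formula for $\kappa$. Each holds up to $O(1)$.
\begin{itemize}
\item[(N1)] If $C$ is heavy, and either $o=0$, or $o=1$ and $n\ge3$, then $\kappa\ge(n-\frac12)D$.
\item[(N2)] If $o=1$ and $n=2$, then $\kappa=2D-j\ge D$. If also $2j\le D+1$, then $\kappa\ge\frac32D$.
\item[(N3)] If $o=2$ and $2j\le D+1$, then $\kappa\ge(2n-\frac32)D\ge(n+\frac12)D$.
\item[(N4)] If $C$ is heavy and $o\le1$, then $\kappa\ge j$ and $\kappa+j\ge nD$.
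\end{itemize}

We now choose $\Xi$. For $n\ge3$ it is the set of sections that are singular along some curve of degree at most $\beta$. For $n=2$ we use two choices. For $\tau\in\{1,2\}$, let $\Xi^{(\tau)}$ be the set of sections that vanish on some effective divisor whose degree lies in $[\tau\delta,2\beta]$. These sets are closed, because Chow varieties are projective. For large $d$ the sets $\Xi^{(\tau)}$ consist of singular sections, because a smooth ample divisor on a surface is irreducible.

With any of these choices, $o_C\le1$ for all heavy curves at a point of $Y_k$. So Proposition~\ref{prop:cost} and (N4) give
\begin{equation}\label{eq:last}
\cost(Y_N)\ge N-O(1).
\end{equation}
Call a set \emph{small} if its cost is at least $(n+\frac12)\Delta-O(1)$. The closure of a small set is small.

\begin{lemma}\label{lem:small}
Let $k<N$, and if $n=2$ let $\Xi=\Xi^{(2)}$. The following sets are small:
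\begin{enumerate}
\item the part of $\widehat\Xi_k$ over pairs of defect zero;
\item the part of $Y_k$ over pairs whose heavy curves have total degree at least $2\delta$;
\item the part of $\widehat\Xi_k$ where there is exactly one heavy curve $C$, and where $\deg C<2\delta$ and $o_C\le1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Apply Proposition~\ref{prop:cost} to the heavy curves, together with the curves that witness $f\in\Xi$ in cases (1) and (3). In case (1) all curves have $2j\le D+1$, by \eqref{eq:independent}. In case (3) all listed curves other than $C$ have this property. For $n\ge3$ the claims now follow from (N1) and (N3).

Let $n=2$. In case (1), either some listed curve has $o=2$, or those with $o=1$ have total degree at least $2\delta$. We conclude by (N3) or (N2). In case (2), the heavy curves with $o=1$ have total degree less than $2\delta$. If there is no such curve, (N1) gives $3\Delta$. If there is one, then another heavy curve has $o=0$, and (N1) and (N2) give $\frac32\Delta+\Delta$. In case (3), $f$ vanishes on a listed curve other than $C$. That curve gives $\frac32\Delta$, and $C$ gives $\Delta$.
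\end{proof}

\subsection{The integral range}

\begin{proof}[Proof of Theorem~\ref{thm:comparison}(1)]
If $n=2$, take $\Xi=\Xi^{(1)}$. Fix $k<N$, and stratify the pairs by $u$ and by their defect.

A pair of positive defect has a heavy curve. At points of $Y_k$, heavy curves have $o\le1$, and they have $o=0$ if $n=2$. By (N1), the part of $Y_k$ over such pairs has cost at least $(n-\frac12)\Delta-O(1)$. Over pairs of defect zero the same bound holds for $\widehat\Xi_k$. This follows from Lemma~\ref{lem:small}(1) if $n\ge3$, and from \eqref{eq:independent}, (N2) and (N3) if $n=2$.

By (F1)--(F3), $E^1_{k,i}=0$ for $i<(n-\frac12)\Delta-O(1)$. By Proposition~\ref{prop:ss} and \eqref{eq:last}, the relative homology vanishes in this range for all $r\le4N$. Proposition~\ref{prop:many} extends the vanishing to all $r$, with coefficients in any field. The universal coefficient theorem then gives integral vanishing, at the cost of one degree. Small values of $d$ are absorbed by enlarging $\theta$.
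\end{proof}

\section{Stability with rational coefficients}\label{sec:rational}

In this section the coefficients are rational, and $\Xi=\Xi^{(2)}$ if $n=2$. Call a set \emph{negligible} if it does not contribute in degrees below $(n+\frac12)\Delta-O(1)$.

\subsection{Sign coefficients on Abel--Jacobi fibers}

With sign coefficients, $\Conf_j$ of a smooth connected curve has no compactly supported cohomology above degree $j+1$. The defect of a configuration depends on its divisor class, so we need the same bound within each class. Related vanishing theorems for polynomials in short intervals are due to Sawin \cite{Sa}.

\begin{lemma}\label{lem:sign}
Let $C$ be an integral projective curve, and let $C^\circ$ be a non-empty Zariski open subset of its smooth locus. If $F$ is a fiber of $\Conf_j(C^\circ)\to\Pic(C)$, $S\mapsto\cO_C(S)$, then $H_c^l(F;\sgn)=0$ for $l>j+1$.
\end{lemma}

\begin{proof}
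We may use complex coefficients. Let $F'$ be the corresponding fiber of $(C^\circ)^j\to\Pic(C)$. Points on the diagonals are fixed by transpositions, so $H_c^*(F;\sgn)$ is the sign summand $H_c^*(F')^{\sgn}$. For a rank one local system $\chi$ on $C^\circ$ we have $\dim H_c^2(C^\circ;\chi)\le1$, and therefore
\begin{equation}\label{eq:kunneth}
\big(H_c^*(C^\circ;\chi)^{\otimes j}\big)^{\sgn}\ \text{ vanishes in degrees above }j+1 .
\end{equation}
This settles the case where the arithmetic genus $g$ is zero, so assume $g\ge1$.

The group $G=\Pic^0(C)$ has universal cover $\CC^g$, and it is generated by the image of the Abel--Jacobi map $C^\circ\to G$. Pull back the universal cover along a translate of the sum map $(C^\circ)^j\to G$. We obtain a covering $M\to(C^\circ)^j$ and an $\fS_j$-invariant map $\Phi\colon M\to\CC^g$ with $\Phi^{-1}(0)\cong F'$. The complex $R\Gamma_c(M)^{\sgn}$ is perfect over the commutative ring $\CC[\pi_1G]$, and its derived fibers at maximal ideals are computed by \eqref{eq:kunneth}. By Nakayama's lemma, $H_c^l(M)^{\sgn}=0$ for $l>j+1$.

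For a unit vector $\lambda\in\CC^g$ put $h_\lambda=\operatorname{Re}\langle\Phi,\lambda\rangle$. We claim that
\begin{equation}\label{eq:flow}
H_i(M,\{h_\lambda>0\})=0\qquad\text{for }i<j .
\end{equation}
We have $dh_\lambda=\operatorname{Re}\sum_\nu\omega(x_\nu)$ for an algebraic one-form $\omega$ on $C^\circ$, which is non-zero because $C^\circ$ generates $G$. Take a relative $i$-cycle, and choose $t>0$ with $h_\lambda>-t$ on its support. Away from the zeros of $\omega$, consider the flow of the vector field on which $\omega$ takes the value $1$. Let $\Gamma\subset C^\circ$ be the closed set of points from which this flow is not defined up to time $t$. A trajectory can stop only at a zero of $\omega$ or at a puncture that is not a pole, and finitely many trajectories arrive at each such point. So $\Gamma$ is a finite union of arcs and points.

The preimage of $\Gamma^j$ in $M$ has real codimension at least $j$, so we may perturb the cycle to avoid it. By compactness there is a continuous function $\rho\colon C^\circ\to[0,t]$, zero near $\Gamma$, such that every point of the cycle has a coordinate where $\rho=t$. Flow each coordinate $x_\nu$ for time $\rho(x_\nu)$, and lift this homotopy to $M$. Along it $h_\lambda$ never decreases, and on the cycle it gains at least $t$. So the cycle is carried into $\{h_\lambda>0\}$, which proves \eqref{eq:flow}.

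By duality, $H_c^l(\{h_\lambda\le0\})=0$ for $l>j$. Hence the set $R=\{(y,\lambda)\in M\times S^{2g-1}\mid h_\lambda(y)\le0\}$ has $H^l_c(R)=0$ for $l>j+2g-1$. The fibers of the proper map $R\to M$ are spheres over $\Phi^{-1}(0)$ and hemispheres elsewhere. This gives an equivariant exact sequence
\[
H_c^{l+2g-1}(R)\to H_c^l(F')\to H_c^{l+2g}(M),
\]
and the sign summands of the outer terms vanish for $l>j$.
\end{proof}

\subsection{Reduction to one heavy curve}\label{sec:reduction}

Fix $k<N$ and $u$, and let $B$ be the variety of pairs with these invariants. Let $\cH$ be the Chow variety of non-zero effective one-cycles of degree less than $2\delta$. It is projective, and by the definition of $\delta$ all its members are reduced and irreducible. The set
\[
\cT=\{(C,P,S)\in\cH\times B\mid C\text{ is heavy for }(P,S)\}
\]
is closed. So $\cT\to B$ is proper, with finite fibers and closed image $B'$.

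A pair outside $B'$ either has defect zero or has heavy curves of total degree at least $2\delta$. By Lemma~\ref{lem:small} and (F1)--(F3), the part of $Y_k$ over $B\setminus B'$ is negligible. The map $Y_k\times_B\cT\to Y_k|_{B'}$ is a homeomorphism away from closed small subsets, by Lemma~\ref{lem:small}(2). So below degree $(n+\frac12)\Delta-O(1)$ we may replace $Y_k|_B$ by $Y_k\times_B\cT$.

For $(C,P,S)\in\cT$ we use the following notation:
\begin{itemize}
\item $C^\circ$ is the smooth locus of $C$ with $P$ removed, $S^\circ=S\cap C^\circ$ and $j^\circ=|S^\circ|$;
\item $e_C$ is the defect of $(P\cap C,S\cap C)$;
\item $V_C(P,S)\subset V(P,S)$ is the subspace of sections singular along $C$.
\end{itemize}
Stratify $\cH$ so that the degree is constant and the universal curve is flat on each stratum. Stratify $\cT$ accordingly, and then successively by the values of $j$, $a$, $j^\circ$, $\dim V_C(P,S)$ and $e_C$. Each of these functions is semicontinuous once the previous ones are fixed.

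Let $\cS$ be a stratum, and put $\sigma=n(k+r-u)-(n-1)(j+a)$. The map
\[
\pi\colon(C,P,S)\mapsto(C,P,S\setminus S^\circ)
\]
sends $\cS$ to a variety of dimension at most $\sigma-j^\circ+O(1)$, and its fibers are subsets of $\Conf_{j^\circ}(C^\circ)$. The space $V_C(P,S)$ does not depend on $S^\circ$. The sheaves $\cM$ and $\cN$ of \eqref{eq:MN} depend on $S^\circ$ only through twists by $\cO_C(-2S^\circ)$ and $\cO_C(-S^\circ)$. By Lemma~\ref{lem:curve}(1), each fiber of $\pi$ is therefore a union of Abel--Jacobi fibers. Let $l(\cS)$ be the largest $l$ with $H_c^l(\cS;\sgn)\neq0$, or $-\infty$ if there is none. Since $\dim\Pic(C)=O(1)$, Lemma~\ref{lem:sign} and two Leray spectral sequences give
\begin{equation}\label{eq:lS}
l(\cS)\le2\sigma-j^\circ+O(1).
\end{equation}

If every member of $\cS$ has a second heavy curve, then $Y_k\times_B\cS$ is small, and we discard $\cS$. Otherwise, consider the members for which $C$ is the only heavy curve. They have $e(P,S)=e_C$. So for them the real dimension $\mu$ of
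\[
\widehat{W(P,S)}\setminus\widehat{V_C(P,S)}
\]
is constant. Formulas \eqref{eq:costW} and \eqref{eq:costV} and Lemma~\ref{lem:curve} give
\begin{equation}\label{eq:mu}
2w-k-\mu-2\sigma\ge(k-j)+2(n-1)u+\kappa-O(1),
\end{equation}
where $\kappa$ is computed either with $o=0$, or with $o=1$ and $j\le D+c_0$.

\begin{lemma}\label{lem:stratum}
Below degree $(n+\frac12)\Delta-O(1)$, the space $Y_k\times_B\cS$ contributes only in degrees $i\ge2w-k-\mu-l(\cS)$. If this number lies in that range, and if $e_C>0$ and $V_C(P,S)\ne V(P,S)$, then the space does contribute in that degree.
\end{lemma}

\begin{proof}
Let $\cS_2\subset\cS$ be the closure of the set of members with a second heavy curve, and let $\cS_1$ be its complement. A second heavy curve with invariants $j',a'$ has $j'\le k-j+O(1)$, and it confines the member to a set of dimension at most $\sigma-(n-1)(j'+a')+O(1)$. So \eqref{eq:mu}, (N1) and (N2) give
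\[
2w-k-\mu-2\dim_\CC\cS_2\ge\kappa+(2n-1)j'+(2n-2)a'-O(1)\ge(n+\tfrac12)\Delta-O(1)
\]
for suitable $j',a'$. Together with Lemma~\ref{lem:small}(2), this shows that $Y_k\times_B\cS_2$ is small. It also shows that $H_c^l(\cS_1;\sgn)=H_c^l(\cS;\sgn)$ whenever $2w-k-\mu-l<(n+\frac12)\Delta-O(1)$.

Over $\cS_1$ the spaces $V_C(P,S)\subset V(P,S)\subset W(P,S)$ form complex vector bundles. Let $Y'\to\cS_1$ be the space with fibers $\widehat{W(P,S)}\setminus\widehat{V_C(P,S)}$. It contains $Y_k\times_B\cS_1$ as an open subset whose complement is small, by Lemma~\ref{lem:small}(3). Each fiber is the union of the open part $W(P,S)\setminus V(P,S)$ and the closed part $(V(P,S)\setminus V_C(P,S))\times\Sph(Q)$. So the direct images with compact support of $\QQ$ along $Y'\to\cS_1$ are successive extensions of constant sheaves, and they vanish above degree $\mu$. Under the additional hypotheses the closed part has the larger dimension, and the direct image in degree $\mu$ is $\QQ$. Both claims follow from the Leray spectral sequence.
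\end{proof}

\subsection{The rational range}

\begin{proof}[Proof of Theorem~\ref{thm:comparison}(2)]
We have $j-j^\circ\le u+O(1)$. So \eqref{eq:lS}, \eqref{eq:mu} and (N4) give
\begin{equation}\label{eq:gain}
2w-k-\mu-l(\cS)\ge\kappa+j-O(1)\ge nD-O(1)
\end{equation}
for every stratum. By Lemma~\ref{lem:stratum} and (F2), $E^1_{k,i}=0$ for $i<n\Delta-O(1)$. By Proposition~\ref{prop:ss} and \eqref{eq:last}, the rational relative homology vanishes in this range for $r\le4N$. By Proposition~\ref{prop:many} it does so for all $r$.
\end{proof}

\section{The first unstable classes}\label{sec:sharp}

In this section we prove Theorem~\ref{thm:sharp}. Write $\Delta=2m$, and call a curve \emph{minimal} if it has degree $\delta$. Suppose that the only heavy curve of a pair is a minimal curve $C$. Put $S_C=S\cap C$ and $P_C=(P\setminus S)\cap C$. By Proposition~\ref{prop:interpolation} and Lemma~\ref{lem:curve},
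\begin{equation}\label{eq:exact}
e(P,S)=h^1\big(C,L(-2S_C-P_C)\big)+h^1\big(C,I_C/I_C^2\otimes L(-S_C)\big),
\end{equation}
and the second summand vanishes if $j\le\Delta-c_0$. If $g=0$, the first summand is $(2j+a-\Delta-1)_+$. The value of \eqref{eq:costV} for $\gamma=(n-1)(j+a)-\phi$ and $\epsilon=2j+a-\Delta-1$ is
\[
I=(k-j)+2(n-1)u+(2n-5)j+(2n-4)a+4m+3-2\phi .
\]
In each case we show that $E^1$ vanishes below the stated degree, and we find a class in that degree which no differential hits. For part (1) it suffices to find this class with $\FF_2$ coefficients.

\subsection{Integral coefficients in dimension at least three}

Pairs of defect zero are negligible, by Lemma~\ref{lem:small}(1) and (F3). Suppose that the heavy curves have total degree greater than $\delta$, or that one of them has $j>\Delta-c_0$. By Proposition~\ref{prop:cost}, the cost of $Y_k$ over such pairs is at least $(n-\frac12)(\Delta+d)-O(1)$ or $(2n-3)\Delta-O(1)$ respectively. For large $d$, both exceed $i_0+2$.

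There remain the pairs with a single heavy curve $C$, which is minimal, and with $j\le\Delta-c_0$ and $e\ge1$. Put $m'=m+1-g$. By \eqref{eq:exact} and Serre duality, $e=h^0(\omega_C\otimes L^{-1}(2S_C+P_C))$. This line bundle has degree $\lambda=2j+a-2m'$, so $\lambda\ge0$. Line bundles of degree $\lambda$ with $h^0=e$ form a family of dimension at most $\lambda+1-e$. Since $a\le r$, the number $j$ is large. So for fixed $P_C$, each of these bundles arises from a family of sets $S_C$ of dimension $j-g$. By \eqref{eq:costV}, the points with $s\in V$ have cost at least
\[
I-2g=i_0+(k-j)+2(n-1)u+(2n-5)(j-m')+(2n-4)a .
\]
By \eqref{eq:costW}, the points with $s\notin V$ have cost at least $I-2g+1$.

Since $a\ge2(m'-j)$, we have $I-2g\ge i_0$, and $I-2g\ge i_0+3$ if $j<m'$ or $u>0$. So $E^1_{k,i}=0$ for $i<i_0$, and $E^1_{k,i_0+1}=0$ for $k<m'$.

Now let $k=m'$, and consider the part of $Y_k$ over the pairs with $u=0$ and $e>0$. Its closed subset $\{s\in V\}$ is the product of a complex variety and a sphere. The cost of this subset is exactly $i_0$. Indeed, the bound above is attained when $j=m'$, $a=0$ and $\cO_C(2S)\cong L\otimes\omega_C^{-1}$, and removing $\Xi$ removes only a small set, by (N3). So the subset contributes in degree $i_0$ with $\FF_2$ coefficients. Its open complement has larger cost, so the whole part contributes in degree $i_0$. The other strata of $Y_k$ do not contribute below $i_0+2$. By (F2) we have $E^1_{m',i_0}\ne0$, and no differential enters or leaves this group. \qed

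\subsection{Integral coefficients for the plane}

Let $X=\PP^2$ and $\Xi=\Xi^{(1)}$, with $m$ even. Here $\phi=2$ and $i_0=3m-2$.

Consider first the pairs with $e>0$. Apart from sets of cost at least $3d-O(1)$, the only heavy curve is a line with $2j+a\ge2m+2$. Then $V(P,S)\subset\Xi$, so by \eqref{eq:costW} the cost of $Y_k$ is at least $3j+2a-4$. This is at least $i_0+1$, and it is at least $i_0+2$ if $k\le m$.

Next consider $\widehat\Xi_k$, either over pairs with $e=0$ or with $k\le m$. In both cases all curves have $2j\le D$. Apply Proposition~\ref{prop:cost} and (N1)--(N3). Apart from small sets, $f$ vanishes on a line $C$, and no other curve is within $O(1)$ of being heavy. Enlarging $P$ on $C$, as in the proof of that proposition, we find from \eqref{eq:exact} that $\epsilon=2j+a-d-1$. So the cost is at least
\[
I=i_0+1+(k-j)+2u+(m-j),\qquad j\le m .
\]
For $k\in\{m-1,m\}$ the value $i_0+1+(m-k)$ is attained. There is one component of this cost for each subset of the marked points. Its general point has $f$ equal to the product of a linear form and a general form of degree $d-1$. The set $S$ consists of $k$ of the $2m-1$ singular points of $f$, and the chosen marked points are those on the line. For the empty subset, the general pair has defect zero.

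By (F1)--(F3), $E^1_{k,i}=0$ for $i<i_0$, and $E^1_{k,i_0+1}=0$ for $k<m-1$. With $\FF_2$ coefficients, $E^1_{m,i_0}\ne0$. It remains to show that $d^1\colon E^1_{m-1,i_0+1}\to E^1_{m,i_0}$ is zero.

The source of $d^1$ is generated by classes from the open set $\{u=0,\ e=0\}$. By (F3), it is therefore the image of the top cohomology group $H_c^{\mathrm{top}}(\widehat\Xi_{m-1})$ under the connecting map. The connecting maps intertwine $d^1$ with the first differential of Lemma~\ref{lem:resolution} for $\widehat\Xi_0$. Near a general point as above, the singular points of $f$ form a trivial covering. So that differential sends the class of a general point $(f,P,S)$ to the sum of the classes of $(f,P,S\cup\{x\})$, over the $m$ remaining singular points $x$. These are general points of one and the same component of $\widehat\Xi_m$. Since $m$ is even, the sum is zero. \qed

\subsection{Rational coefficients}

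Let $g=0$. We use the strata $\cS$ of Section~\ref{sec:reduction}. Strata with $e_C=0$ are negligible, by the proof of Lemma~\ref{lem:stratum}, Lemma~\ref{lem:small}(1) and (F3). Strata with $\deg C>\delta$ do not contribute below $i_1+2$, by \eqref{eq:gain}. If $n\ge3$, the same holds for strata with $j>\Delta-c_0$, since then $\kappa+j\ge(2n-2)\Delta-O(1)$.

On the remaining strata $2j+a\ge2m+2$, and we claim that
\[
2w-k-\mu-2(\sigma+\phi)\ge I.
\]
This follows from \eqref{eq:costW} and \eqref{eq:costV} when the second summand of \eqref{eq:exact} vanishes. Otherwise $n=2$, and $I_C/I_C^2\otimes L(-S_C)$ is a line bundle on $\PP^1$ with $h^1\neq0$, hence without sections. Then $V(P,S)=V_C(P,S)$, and the claim follows from \eqref{eq:costW}.

Put $p=|P\cap C|$ and $v=|P\cap S\cap C|\le u$, so that $a=p-v$ and $j^\circ=j-v$. The fibers of $\pi$ are the full configuration spaces of $\PP^1$ minus $p$ points. Their cohomology with sign coefficients is $(H_c^*(C^\circ)^{\otimes j^\circ})^{\sgn}$. If $p\le1$ this vanishes, because $j^\circ\ge3$ and $H_c^*(C^\circ)$ is even and of dimension at most two. In general it vanishes above degree $j^\circ+1$. The base of $\pi$ has dimension at most $\sigma+\phi-j^\circ$. So by Lemma~\ref{lem:stratum} only strata with $p\ge2$ matter, and they contribute only in degrees at least
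\[
I+j^\circ-1\ \ge\ i_1+(k-j)+u+(2n-4)(j+p-m-2).
\]
From $p\ge2$ and $2j+p-v\ge2m+2$ we get $j+p\ge m+2$, with equality only for $(j,p,v)=(m,2,0)$. Hence $E^1_{k,i}=0$ for $i<i_1$.

Suppose that $k\le m$. If $r=2$, the same two inequalities force
\[
k=j=m,\qquad p=2,\qquad u=0 .
\]
If $n\ge3$, every stratum with other invariants contributes only in degrees at least $i_1+2$. Now take a stratum with these invariants. It has $e_C=1$. Also $V_C(P,S)\ne V(P,S)$, because being singular along $C$ imposes at least $(n-1)m-r-O(1)$ further conditions. The fibers of $\pi$ are copies of $\Conf_m(\CC^\times)$. Their top cohomology is $H^1_c(\CC^\times)^{\otimes(m-1)}\otimes H_c^2(\CC^\times)=\QQ$, in degree $m+1$, and it has trivial monodromy because the two punctures are labelled.

By Lemma~\ref{lem:stratum}, such a stratum contributes in degree $i_1$ if its base has the full dimension $\sigma+\phi-m$, as at least one does. Otherwise it contributes only in degrees at least $i_1+2$. By (F2), $E^1_{m,i_1}\ne0$, while $E^1_{k,i_1+1}=0$ for $k<m$. So $E^1_{m,i_1}$ survives. This completes the proof of Theorem~\ref{thm:sharp}. \qed

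\section{Arbitrarily many marked points}\label{sec:many}

It remains to remove the assumption $r\le4N$.

\begin{proposition}\label{prop:many}
Fix a coefficient field and an integer $i\ge0$. If $H^i(\Z^r_\con(L),\Z^r(L))$ vanishes for all $r\le4i+1$, then it vanishes for all $r$.
\end{proposition}

We use FI-modules, that is, functors from finite sets and injections to vector spaces. The method is the one that Miller and Wilson \cite{MW} apply to configuration spaces. Call a cochain complex $R$ of FI-modules \emph{admissible} if, for every finite set $B$, the total cofiber of the cube $(R(T))_{T\subset B}$ has no cohomology in degrees below $|B|/2$.

The next lemma follows the argument of Gan and Li \cite{GL}. A slightly sharper statement, valid for unbounded complexes, is due to Gu\`es; see \cite[Section~4]{MW}.

\begin{lemma}\label{lem:FI}
If $R$ is admissible, then $H^i(R)$ is generated by its values on sets of size at most $4i+1$.
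\end{lemma}

\begin{proof}
Replace $R$ by a quasi-isomorphic complex of free FI-modules, possibly unbounded. The total cofiber at $B$ is then quasi-isomorphic to the complex of indecomposables at $B$. Let $R_{\le s}$ be the subcomplex generated by sets of size at most $s$. The quotient $R_{\le s}/R_{\le s-1}$ is induced from the indecomposables in size $s$, so it is exact in degree $i$ when $s>2i$. Hence $H^i(R_{\le2i})\to H^i(R)$ is onto.

The $i$-cocycles of $R_{\le2i}$ are the kernel of a map between free modules generated in size at most $2i$. Church and Ellenberg \cite[Theorem~A]{CE} show that if an FI-module is generated in size at most $s$ and related in size at most $s'$, then its $p$th FI-homology, for $p>0$, vanishes in size greater than $s+s'+p-1$. Apply this to the cokernel of our map, with $p=2$. It follows that the kernel is generated in size at most $4i+1$.
\end{proof}

Let $M$ be a connected oriented manifold of real dimension $q\ge2$, and let $\Lambda\to M$ be a fiber bundle with path-connected fibers. Write $\F^T(M;\Lambda)\subset\Lambda^T$ for the space of tuples with distinct images in $M$. For $\Lambda=M$ the next lemma is contained in \cite{MW}.

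\begin{lemma}\label{lem:cube}
The total cofiber of the cube $(C^*(\F^T(M;\Lambda)))_{T\subset B}$ has no cohomology in degrees below $|B|/2$.
\end{lemma}

\begin{proof}
We prove a more general statement. Let $\Gamma$ be a finite graph on a vertex set $A\sqcup B$, with one bundle $\Lambda_v\to M$ as above for each vertex. For $T\subset B$, let $F_\Gamma(T)\subset\prod_{v\in A\cup T}\Lambda_v$ be the open set where adjacent vertices have distinct images in $M$. Let $K_\Gamma$ be the total cofiber of the cube $C^*(F_\Gamma(T))$. We show that $H^i(K_\Gamma)=0$ for $i<|B|/2$, by induction on the number of edges.

If there are no edges, the K\"unneth formula gives vanishing for $i<|B|$, because each $\Lambda_v$ is connected. Otherwise choose an edge $\varepsilon=\{v,v'\}$. Let $\Gamma/\varepsilon$ be the contracted graph, where the new vertex is placed in $A$ and carries the bundle $\Lambda_v\times_M\Lambda_{v'}$. The complement of $F_\Gamma(T)$ in $F_{\Gamma-\varepsilon}(T)$ is empty unless $\varepsilon\subset A\cup T$. In that case it is $F_{\Gamma/\varepsilon}(T\setminus\varepsilon)$, the preimage of the diagonal of $M^2$. The Thom class of the diagonal gives Gysin triangles that are natural in $T$, and hence exact sequences
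\[
H^i(K_{\Gamma-\varepsilon})\to H^i(K_\Gamma)\to H^{i+1-q}(K_{\Gamma/\varepsilon}).
\]
Contraction lowers $|B|$ by at most two, and $q\ge2$. So both outer terms vanish for $i<|B|/2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:many}]
Index the marked points by finite sets $T$. Forgetting points makes $C^*(\Z^T(L))$ and $C^*(\Z^T_\con(L))$ into complexes of FI-modules. If both are admissible, then so is the relative cochain complex, and Lemma~\ref{lem:FI} finishes the proof.

The spaces $\Z^T(L)$ are simultaneously locally trivial over $U(L)$. Their fibers are the configuration spaces of a smooth ample divisor, which is connected and of real dimension at least two. So admissibility follows from Lemma~\ref{lem:cube} and the Leray spectral sequence over $U(L)$.

In the continuous case, let $\Lambda\to U_\con(L)\times X$ be the fiber bundle whose fiber at $(s,x)$ is the space of paths in $J^1(L)_x\setminus0$ from $s(x)$ to $(\Omega^1_X\otimes L)_x\setminus0$. This is a homotopy fiber of $S^{2n-1}\to S^{2n+1}$, so it is path-connected. Let $\widetilde Z^T\to U_\con(L)$ be the bundle with fibers $\F^T(X;\Lambda_s)$. Constant paths define natural maps $\Z^T_\con(L)\to\widetilde Z^T$. They are weak equivalences, because the evaluation map
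\[
U_\con(L)\times\F^T(X)\to(J^1(L)\setminus0)^T|_{\F^T(X)}
\]
is a fibration \cite[Section~3.2]{AD}. Admissibility again follows from Lemma~\ref{lem:cube} and the Leray spectral sequence.
\end{proof}

\end{document}
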